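\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks[1]
\numberwithin{equation}{section}
\newcommand{\p}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\ts}{t_{\star}}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\dn}{\downarrow}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\NB}{\mathrm{NB}}
\DeclareMathOperator{\Var}{Var}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{Efficient estimation of the correlation time\\ in randomly growing trees}
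\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Two trees grow together, by preferential attachment (PA) or uniform attachment (UA), until they have $\ts$ vertices, and then grow independently until they have $n$ vertices. R\'acz and Sridhar estimated $\ts$ from the unlabeled trees with relative error $\log\log\ts/\sqrt{\log\ts}$, in the limit $n\to\infty$, and asked how accurate an estimator can be.

We answer this question exactly, including the constant. We construct a randomized polynomial time estimator whose error, divided by $\sqrt{\ts}$, is asymptotically $\cN(0,\sigma(\rho)^2)$ whenever $\ts\to\infty$ and $\ts/n\to\rho\in[0,1]$. We prove a matching local asymptotic minimax lower bound for all estimators. The seed may be arbitrary and unknown. The function $\sigma$ is continuous, vanishes only at $\rho=1$, and is given by the limiting fraction of missing information in a branching process.
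\end{abstract}

\section{Introduction}\label{sec:intro}

When two networks descend from a common ancestor, a basic statistical task is to date their separation. R\'acz and Sridhar~\cite{RS} proposed the following model for this problem. Start from a seed tree $S$ with at least two vertices and add vertices one at a time. Each new vertex is joined to one existing vertex, which is chosen uniformly in the UA model and proportionally to its degree in the PA model. Write $T_m$ for the tree on $m$ vertices. At the \emph{correlation time} $\ts$, make two copies of $T_{\ts}$ and continue them independently to trees $T_n^1$ and $T_n^2$. Only the isomorphism classes of these two unrooted trees are observed. We write $\p_{\ts,n}$ for the law of the observation. The attachment rule is known, and all our results hold for both rules.

\subsection{Question: the limits of estimation}

The main estimation result of~\cite{RS} (Theorem~1.9 in the arXiv version) provides, for the seed $S_2$ on two vertices, a polynomial time estimator $\wh t_n$ with
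\begin{equation}\label{eq:RS}
\lim_{\ts\to\infty}\liminf_{n\to\infty}\p\left(|\wh t_n-\ts|\le\ts\,\frac{\log\log\ts}{\sqrt{\log\ts}}\right)=1 .
\end{equation}
Two of the open problems in that paper are to find the best possible accuracy, and to understand what happens when $\ts$ grows with $n$. A complete answer to the first should give more than a rate. It should identify the optimal limit law of the error, and say whether this law can be attained in polynomial time.

\subsection{Summary of results and methods}\label{sec:results}

We give such an answer, for every limiting value of $\ts/n$.

\begin{theorem}[Estimating $\ts$ with Gaussian error]\label{thm:upper}
For each of PA and UA there are a continuous function $\sigma:[0,1]\to[0,\infty)$, positive on $[0,1)$ and zero at $1$, and an estimator $\wh t=\wh t(T_n^1,T_n^2)$, computable in randomized polynomial time, with the following property. For every fixed seed $S$, if $n\ge\ts\to\infty$ and $\ts/n\to\rho\in[0,1]$, then
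\[
\frac{\wh t-\ts}{\sqrt{\ts}}\ \Longrightarrow\ \cN\left(0,\sigma(\rho)^2\right).
\]
The estimator uses no knowledge of $S$ or $\rho$.
\end{theorem}

In particular, the error bound in~\eqref{eq:RS} can be replaced by $x\sqrt{\ts}$, and the limiting probability is then $2\Phi(x/\sigma(0))-1$. Here $\Phi$ is the distribution function of a standard normal variable $Z$. The next theorem shows that the constant cannot be improved, even with unlimited computation.

\begin{theorem}[The exact minimax risk]\label{thm:lower}
Fix a seed $S$, and let $n\ge\ts\to\infty$ with $\ts/n\to\rho\in[0,1]$. For every bounded, continuous, nondecreasing $\cL:[0,\infty)\to[0,\infty)$,
\[
\lim_{K\to\infty}\ \liminf_{\ts\to\infty}\ \inf_{\wt t}\ \max_{t\le n:\ |t-\ts|\le K\sqrt{\ts}}\ \E_{t,n}\,\cL\left(\frac{|\wt t-t|}{\sqrt{\ts}}\right)=\E\,\cL\left(\sigma(\rho)|Z|\right),
\]
where the infimum is over all randomized estimators. The same holds with $\limsup$ in place of $\liminf$. Moreover, if $\rho<1$, then for every real $u$,
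\[
\TV\left(\p_{\ts,n},\ \p_{\ts+\lfloor u\sqrt{\ts}\rfloor,n}\right)\to2\Phi\left(\frac{|u|}{2\sigma(\rho)}\right)-1 .
\]
\end{theorem}

We now describe the constant and the main ideas of the proofs.

\textbf{The constant.} Run the growth in continuous time, with total birth rate equal to the size up to an additive constant. Let the trees separate at time $\tau$ and observe them at time $\tau+\log(1/\rho)$. The number $H$ of common births is now random. It can be predicted by rescaling the average of the two final sizes, and it can be predicted better from the two unlabeled rooted trees. Divide the optimal mean squared error of the second kind of prediction by the mean squared error of the first. We show that this ratio has a limit $r(\rho)$ as $\tau\to\infty$ (Theorem~\ref{thm:r}), and that
\begin{equation}\label{eq:sigma}
\sigma(\rho)^2=\frac{1-\rho}{2}\cdot\frac{r(\rho)}{1-r(\rho)} .
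\end{equation}

\textbf{Simulating the earliest timestamps.} The first $k$ vertices cannot be recovered from the data. However, when $k$ is a small power of $\ts$, we can generate timestamps whose joint law with the data is nearly that of the true ones. Cutting both trees at these vertices produces $k$ matched blocks, which are independent in continuous time. This gives an approximate recursion for the prediction error, from which the existence of $r$ follows.

\textbf{An initial estimate.} We sum a product of martingales over all pairs of vertices whose ancestors have similar subtree sizes. Wrongly matched pairs contribute no bias, so we do not have to identify them. The resulting estimate has error $\ts^{1/2+\eps}$. Comparing this with the speed of convergence to $r$ proves that $r<1$, that is, that $\sigma$ is finite.

\textbf{A one-step correction.} Given an initial estimate $\lambda$, let $\mathsf M$ be the posterior mean of the common size in the continuous time model tuned to $\lambda$. Up to Gaussian noise, $\mathsf M$ moves a fraction $1-r$ of the way from $\lambda$ to $\ts$. Our estimator is therefore $\lambda+(\mathsf M-\lambda)/(1-r)$. A local limit theorem for the same posterior yields the lower bound.

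\subsection{Related work}

\paragraph{Correlated growing trees.} The closest earlier work is~\cite{RS}. We take from it the idea of matching early vertices by their subtree sizes, and the coarse estimate used in Corollary~\ref{cor:pilot}. B\"aumler, R\'acz, Ross, and Sridhar~\cite{BRRS} construct a consistent estimator in a different model, where correlation is spread over the whole history of two UA trees.

\paragraph{Inferring the history of a tree.} Crane and Xu~\cite{CX} showed that the history of a PA or UA tree is uniform given its shape, and used this to sample histories. Section~\ref{sec:sim} extends this sampling approximately to pairs. Martingales built from subtree sizes were used in~\cite{BEMR} to detect the seed. The size formulas in Section~\ref{sec:pilotprelim} are classical; see~\cite{Aldous,Pitman}.

\paragraph{Likelihoods for pairs of trees.} Ganassali, Massouli\'e, and Lelarge~\cite{GML} compute the likelihood ratio of correlated Galton--Watson trees by a recursion over matchings of children. Cheng, Wang, and Ying~\cite{CWY} approximate that ratio with the permanent algorithm of Jerrum, Sinclair, and Vigoda~\cite{JSV}. Lemma~\ref{lem:compute} uses the same combination for a different recursion.

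\paragraph{Statistical tools.} One-step correction of a discretized initial estimate is due to Le Cam; see~\cite{vdV}. The number $r$ is a fraction of missing information in the sense of~\cite{DLR}, and our correction is an accelerated EM step as in~\cite{Louis}. Obtaining local limit theorems from smoothness follows R\"ollin and Ross~\cite{RR}.

\subsection{Discussion and open problems}

\begin{itemize}
\item \textbf{The value of the constant.} We characterize $r$ as an exponentially convergent limit, but we have no closed form for it.
\item \textbf{Nearly identical trees.} When $\ts/n\to1$ we show that the error is $o(\sqrt{\ts})$ in probability. We do not determine its exact order as a function of $n-\ts$.
\item \textbf{Practical estimators.} The exponents and constants in our construction are far from practical. Is there a fast deterministic estimator with the same limit law?
\end{itemize}

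\subsection{Outline}

Section~\ref{sec:sim} shows how to simulate the earliest timestamps, and Section~\ref{sec:pilot} constructs the initial estimate. Section~\ref{sec:r} constructs the function $r$. Theorem~\ref{thm:upper} is proved in Section~\ref{sec:upper} and Theorem~\ref{thm:lower} in Section~\ref{sec:lower}.

\section{Simulating the earliest timestamps}\label{sec:sim}

From now on we write $t$ for $\ts$. The seed is $S_2$ until Section~\ref{sec:together}. We fix
\[
\eta:=10^{-4},\qquad\eps:=10^{-6}.
\]
The letters $c,C$ denote positive constants that may change between lines, and $(x)_j:=x(x+1)\cdots(x+j-1)$.

\subsection{Preliminaries}

\textbf{Weights.} Let $\gamma=0$ for UA and $\gamma=1/2$ for PA, and put $\alpha:=1-\gamma$. Give a vertex of degree $d$ the weight $\alpha+\gamma(d-1)$. In each step a vertex is chosen proportionally to its weight, receives a child of weight $\alpha$, and gains weight $\gamma$. Thus the total weight increases by one.

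We also run this rule from a single root of weight $a\ge\alpha$, or from two distinguished roots of weight $\alpha$ each, in which case we put $a=2\alpha$. The latter is the process with seed $S_2$, with its first edge oriented and then deleted. A tree grown from a single root of weight $\alpha$ is called \emph{standard}. We write $v_j$ for the vertex added in step $j$, and $T_{u\dn}$ for the subtree formed by $u$ and its descendants.

A \emph{rooted pair with parameters $(a;h,n_1,n_2)$} consists of $T^0$, the result of $h$ steps, and two independent continuations $T^1,T^2$, with $n_1$ and $n_2$ steps in total. Vertices of $T^0$ are \emph{common}. Later vertices of $T^1$ are regarded as distinct from those of $T^2$. We write $D$ for the pair of rooted isomorphism classes of $T^1,T^2$.

For a non-root vertex $u$, the weight of $T_{u\dn}$ is $|T_{u\dn}|-\gamma$, a function of its size. So, given the times at which they receive vertices, disjoint subtrees are independent standard trees. We call this the \emph{branching property}.

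\textbf{Urns.} After $m\ge j$ steps put $z_j(m):=|T_{v_j\dn}|/m$. By the theory of P\'olya urns, the weight fraction $(|T_{v_j\dn}|-\gamma)/(a+m)$ is a martingale with a limit $Z_j$. Given any initial segment of the process, the limits for disjoint subtrees and for the remainder are Dirichlet distributed, with the current weights as parameters. The martingale differs from $z_j(m)$ by at most $(a+1)/m$, and its next increment is at most $1/(m+1)$ in absolute value. Also, $z_j(m)$ is at most $2(a+j)/j$ times the martingale, and $\E Z_j^2\le2/(a+j)^2$. Hence
\begin{equation}\label{eq:urn}
\E\left(z_j(m)-Z_j\right)^2\le Ca/m,\qquad \E z_j(m)^2\le8/j^2 .
\end{equation}
If $p,q\ge1/2$, then maximizing $x^{p-1/2}(1-x)^{q-1/2}$ and applying Stirling's formula shows that the $\mathrm{Beta}(p,q)$ density $f$ satisfies
\begin{equation}\label{eq:beta}
f(x)\le C\sqrt{\frac{p+q}{x(1-x)}},\qquad\text{and so}\qquad\int_If\le C\sqrt{(p+q)|I|}\quad\text{for intervals }I.
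\end{equation}

\textbf{Histories.} A \emph{history} of a rooted tree or forest $T$ is an ordering of its $m$ non-root vertices in which parents precede children. There are $m!/\prod_u|T_{u\dn}|$ histories, the product being over non-root vertices. So a uniform history begins with a given feasible sequence $\mathbf u=(u_1,\dots,u_k)$ with probability
\begin{equation}\label{eq:pi}
\pi_T(\mathbf u)=\prod_{i=1}^k\frac{|T_{u_i\dn}|}{m-i+1}.
\end{equation}
To refer to vertices of the observed trees, we name the vertices of each tree uniformly at random. The common part is then an isomorphism $\chi$ from a subtree $B$ of $T^1$ to a subtree of $T^2$, both containing the roots. Let $W(T):=\prod_u\prod_{0\le i<d_u}(a_u^0+\gamma i)$, where $d_u$ is the number of children of $u$ and $a^0_u$ is its initial weight. Any specification of the named trees, of $\chi$, and of two histories that begin with the same history of the common part has probability
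\begin{equation}\label{eq:hist}
\frac{W(T^1)W(T^2)}{W(B)}\cdot\frac{(a)_h}{(a)_{n_1}(a)_{n_2}\,n_1!\,n_2!}.
\end{equation}
In particular, given $(T^1,T^2,\chi)$, the history of $B$ is uniform. The same is true in the unrooted model, where a history also specifies the oriented first edge, because there $W$ depends only on the degrees.

\subsection{Rooted and unrooted pairs}

Let $D^{[k]}$ be $D$ with the timestamps of $v_1,\dots,v_k$ shown in both trees.

\begin{lemma}\label{lem:sim}
There is a randomized polynomial time procedure which adds timestamps to $D$, using only $D$ and $k$, and whose output $\wt D^{[k]}$ satisfies, for all parameters with $h\ge\max\{k,1\}$,
\[
\TV\big(D^{[k]},\wt D^{[k]}\big)\le C(a+k)^2h^{-1/100}.
\]
\end{lemma}

\begin{proof}
Sample $\mathbf u$ from $\pi_{T^1}$. Map the roots of $T^1$ to those of $T^2$. Then map each $u_i$ to the child of the image of its parent whose subtree size divided by $n_2$ is closest to $|T^1_{u_i\dn}|/n_1$. Call the image $\mu(\mathbf u)$, and put the timestamps on $\mathbf u$ and $\mu(\mathbf u)$. If this is impossible, add no timestamps. Conditioning on $(T^1,T^2,\chi)$ bounds the total variation distance by
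\begin{equation}\label{eq:tv}
\E\left(1-\frac{\pi_{T^1}(\mathbf v)}{\pi_{T^0}(\mathbf v)}\one\{\mu(\mathbf v)=\chi(\mathbf v)\}\right)_+,\qquad\mathbf v=(v_1,\dots,v_k).
\end{equation}
Put $x=h^{-1/100}$, $\delta=x^2$, $J=\lceil x^{-5}\rceil$, and $\Delta=x^{30}$. We may assume that $k\ge1$ and that $(a+k)^2x$ is small. Let $z_j^0,z_j^1,z_j^2$ be the values of $z_j$ in $T^0,T^1,T^2$, and define $Z_j$ by continuing $T^2$. Consider four events.
\begin{enumerate}
\item[(a)] $Z_i\ge\delta$ for all $i\le k$. By~\eqref{eq:beta} this fails with probability at most $Ck\sqrt{(a+k)\delta}$.
\item[(b)] $z_j^0,z_j^1,z_j^2$ are within $\Delta$ of $Z_j$ for all $j\le J$. By~\eqref{eq:urn} and the triangle inequality this fails with probability at most $CJa/(h\Delta^2)$.
\item[(c)] $z_j^2\le\delta/2$ for all $j>J$. By~\eqref{eq:urn} this fails with probability at most $C/(J\delta^2)$.
\item[(d)] $|Z_i-Z_j|>4\Delta$ whenever $v_i,v_j$ are distinct siblings, $i\le k$, and $j\le J$. Given the first $J$ steps, $Z_i/(Z_i+Z_j)$ is beta distributed with parameters in $[1/2,J]$. So the probability that (a) holds and (d) fails is at most $CkJ\sqrt{J\Delta/\delta}$.
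\end{enumerate}
Each bound is at most $C(a+k)^2x$. If all four events hold, then $|z_i^2-z_i^1|\le2\Delta$ for $i\le k$, while every sibling of $v_i$ in $T^2$ has relative size more than $2\Delta$ away from $z_i^1$. Hence $\mu(\mathbf v)=\chi(\mathbf v)$. By~\eqref{eq:pi}, the ratio in~\eqref{eq:tv} is then at least $(1-2\Delta/\delta)^k(1-k/h)^k\ge1-Ck^2x$.
\end{proof}

In the original model, let $\cO_k$ be the pair $(T_n^1,T_n^2)$ with the timestamps of the $k$ vertices of $T_k$ shown.

\begin{lemma}\label{lem:unrooted}
Let $n\ge t\to\infty$ and $2\le k\le t^{2\eta}$. From the unlabeled pair and $k$, one can generate in randomized polynomial time a timestamped version $\wt\cO_k$ of the pair with $\TV(\cO_k,\wt\cO_k)\to0$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:sim} for two roots, it suffices to treat $k=2$. For an oriented edge $e$ of $T$, let $\pi_T(e)$ be the proportion of histories with first edge $e$. It is computable from the count of histories above. Sample $e$ from $\pi_{T_n^1}$, and match it to the oriented edge of $T_n^2$ for which the fraction of vertices on the side of the head is closest. It suffices to show that $\E\,\TV(\pi_{T_t},\pi_{T_n^1})\to0$, and that the true first edge is matched correctly with probability tending to one.

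The vector $\pi_{T_t}$, extended by zero, is the posterior of the first edge given $T_n^1$ and its subtree $T_t$. Thus $\pi_{T_n^1}=\E[\pi_{T_t}\mid T_n^1]$, and with $q_m:=\E\|\pi_{T_m}\|_2^2$ we have $\E\|\pi_{T_t}-\pi_{T_n^1}\|_2^2=q_t-q_n$. The sequence $q_m$ is therefore nonincreasing, and $q_t-q_n\to0$. Let $F$ be the set of oriented edges of $T_t$ with at least $\delta t$ vertices on each side. By~\eqref{eq:urn}, $\E|F|\le C/\delta$. The limiting fraction $Y$ on one side of the first edge is $\mathrm{Beta}(\alpha,\alpha)$, so $\E\pi_{T_t}(F^c)\le C\sqrt\delta+o(1)$. By Cauchy--Schwarz,
\[
\E\,\TV(\pi_{T_t},\pi_{T_n^1})\le C\sqrt\delta+\sqrt{C(q_t-q_n)/\delta}+o(1),
\]
and $\delta$ is arbitrary.

Next, define $Y$ by continuing $T^2_n$. The fractions of the true first edge in both trees are $Y+o_P(1)$. For small $\delta$ and then large $J$, with probability close to one we have $Y\in[\delta,1-\delta]$ and event (c) above. This rules out the edges of $T_n^2$ above $v_j$ for $j>J$. For $j\le J$ the fractions are $Z_j+o_P(1)$ or $1-Z_j+o_P(1)$. Almost surely $Z_j\notin\{Y,1-Y\}$, since a Dirichlet vector has a density. This rules out the remaining edges. The reversed first edge is ruled out because $Y\ne1/2$ almost surely.
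\end{proof}

\section{An initial estimate of $\ts$}\label{sec:pilot}

In this section we prove the following result. It will be used both to initialize the estimator and to prove that $r<1$.

\begin{theorem}[A nearly unbiased estimate]\label{thm:pilot}
For every large $\Lambda$ there is a statistic $\wt h_\Lambda(D)\in[0,2\Lambda]$, computable in time polynomial in $\Lambda+n_1+n_2$, such that for every standard pair with $\Lambda^{1-\eps/10}\le h\le\Lambda$,
\[
|\E\wt h_\Lambda-h|\le C\Lambda^{\eps},\qquad\E(\wt h_\Lambda-h)^2\le C\Lambda^{1+\eps}.
\]
\end{theorem}

\begin{corollary}\label{cor:pilot}
In the original model there is a randomized polynomial time estimator $\wt t$ such that $\p(|\wt t-t|\le t^{1/2+2\eps/3})\to1$ as $n\ge t\to\infty$.
\end{corollary}

\subsection{Preliminaries}\label{sec:pilotprelim}

Let $c_j(m)$ be the expected number of non-root vertices with subtree size $j$ in a standard tree after $m$ steps, with $c_0=0$. Then $c_m(m)=\alpha/(m-\gamma)$ and
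\[
c_j(m+1)-c_j(m)=\one_{j=1}+\frac{(j-1-\gamma)c_{j-1}(m)-(j-\gamma)c_j(m)}{m+\alpha}.
\]
Induction gives
\begin{equation}\label{eq:fringe}
c_j(m)=(m+\alpha)f_j,\qquad f_j:=\frac{\alpha}{(j+\alpha)(j-\gamma)},\qquad1\le j\le m.
\end{equation}

A \emph{branch} is the subtree of a child of the root. The size of the first branch is given by a beta-binomial law, and by~\eqref{eq:pi} this branch is a size-biased choice. So with root weight $a$, the expected number of branches of size $j$ after $m$ steps is
\[
\nu_m^a(j)=\frac mj\binom{m-1}{j-1}\frac{(\alpha)_{j-1}(a+\gamma)_{m-j}}{(a+1)_{m-1}}.
\]
For $a\in\{\alpha,1\}$ this is at most $Cj^{-1-\gamma}m^{1-a}(m-j+1)^{a+\gamma-1}\le Cm^{\gamma}j^{-1-\gamma}$. Removing the first branch of a standard tree leaves a tree with root weight $1$. So the expected number of ordered pairs of distinct branches of sizes $j,j'$ is $\nu^\alpha_m(j)\nu^1_{m-j}(j')$. As $\gamma\le1/2$,
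\begin{equation}\label{eq:branch}
\nu_m^\alpha(j)\le Cm^{1/2}j^{-3/2},\qquad\nu^\alpha_m(j)\nu^1_{m-j}(j')\le Cm(jj')^{-3/2}.
\end{equation}

\begin{lemma}\label{lem:phi}
For every $j_0$ there is a bounded function $\phi\not\equiv0$ on rooted trees, depending only on the branch sizes, which is a martingale along the standard process and vanishes on all trees with at most $j_0$ vertices.
\end{lemma}

\begin{proof}
After $m$ steps, let $w_0$ be the weight of the root and $w_1,w_2,\dots$ the weights of the branches. For $d\ge2$ put
\[
P_d:=\frac{w_0(\alpha)_{d-1}+\sum_{i\ge1}(w_i)_d}{(m+\alpha)_d}\in[0,1].
\]
We have $w((w+1)_d-(w)_d)=d(w)_d$ and $(\alpha)_d+\gamma(\alpha)_{d-1}=d(\alpha)_{d-1}$. So one step multiplies the numerator by $1+d/(m+\alpha)$ in conditional expectation, and $P_d$ is a martingale. On large trees with a fraction $y$ of the vertices in one branch, and with all other branches of size one, $P_d$ tends to $y^d$. Hence the $P_d$ are linearly independent. Some nontrivial finite rational combination $\phi$ of them vanishes on the finitely many trees with $j_0$ vertices. By the martingale property it vanishes on smaller trees too.
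\end{proof}

Fix $\phi$ with $j_0=p+2$, where $p=100/\eps$. Under the standard law on $j$ vertices $\phi$ has mean zero. Let $\psi(j)$ be its second moment. The function $\psi$ is bounded, nondecreasing, zero for $j\le j_0$, and eventually positive. It is computable in polynomial time from the formulas for $\nu$, because $\phi$ is a constant plus a sum over branches.

For a standard pair, write $h_u:=|T^0_{u\dn}|$ and
\[
F^*:=\sum_{u\in T^0,\ u\ne\text{root}}\psi(h_u),\qquad\kappa_\Lambda:=\sum_{j\le\Lambda}f_j\psi(j).
\]
Note that $\kappa_\Lambda\ge c$ for large $\Lambda$.

\begin{lemma}\label{lem:ideal}
If $h\le\Lambda$, then $\E F^*=\kappa_\Lambda h+O(1)$ and $\Var F^*\le Ch$.
\end{lemma}

\begin{proof}
The mean follows from~\eqref{eq:fringe}. The conditional mean of $F^*$ given the first $i$ steps is a constant plus $\sum_u\psi_i(\text{current subtree size of }u)$, the sum being over existing non-root vertices. Here $\psi_i$ takes values in $[0,\sup\psi]$, and it is nondecreasing by the monotone coupling of urns. Given the first $i-1$ steps, step $i$ affects this expression only through $\sum_u(\psi_i(s_u+1)-\psi_i(s_u))$, where $u$ runs over the non-root ancestors of $v_i$ and $s_u$ is the previous subtree size. These sizes are distinct, so the sum lies in $[0,\sup\psi]$. Thus the Doob martingale of $F^*$ has bounded increments.
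\end{proof}

\subsection{The statistic}

Let $\ell:=\Lambda^{\eps/10}$, so that $\Lambda/\ell\le h\le\Lambda$. For $u\in T^i$ put $x_u^i:=\Lambda|T^i_{u\dn}|/n_i$. Call $u$ \emph{visible} in $T^i$ if $x^i_u\ge1/\ell$, and define its \emph{level} in $T^i$ to be $\lfloor\sqrt{x^i_u}/\ell\rfloor$. A pair $(u,v)\in T^1\times T^2$ of non-root vertices is \emph{close} if both are visible and their levels differ by at most one. It is \emph{admissible} if it is close and the two parents are either the two roots or an admissible pair. Define
\[
F:=\sum_{(u,v)\text{ admissible}}\phi(T^1_{u\dn})\,\phi(T^2_{v\dn}),
\]
and let $\wt h_\Lambda$ be $F/\kappa_\Lambda$ truncated to $[0,2\Lambda]$. The next two lemmas are proved in Section~\ref{sec:remaining}.

\begin{lemma}\label{lem:true}
With probability at least $1-C\Lambda^{-9}$, the pair $(u,u)$ is admissible for every non-root common vertex with $h_u>j_0$.
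\end{lemma}

\begin{lemma}\label{lem:count}
The expected number of admissible pairs is at most $C\Lambda\ell^6$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:pilot}]
Let $\cG_d$ record the vertices of $T^0,T^1,T^2$ of depth at most $d$, together with their subtree sizes in each tree. Let $F_d$ and $F_d^*$ be the contributions of depth $d$ to $F$ and to $\sum_{u:(u,u)\text{ admissible}}\psi(h_u)$. Admissibility at depth $d$ is $\cG_d$-measurable, and $F_d$ is $\cG_{d+1}$-measurable.

Given $\cG_d$, the subtrees at distinct vertices of depth $d$ are independent. They form a standard pair at a common vertex and a standard tree at any other vertex. By the martingale property, the term of $(u,u)$ has conditional mean $\psi(h_u)$. The term of $(u,v)$ with $u\ne v$ has mean zero, even after conditioning on the subtrees at one of the two vertices. Thus $\E[F_d\mid\cG_d]=F_d^*$, and the terms of $(u,v)$ and $(u',v')$ are conditionally uncorrelated unless $\{u,v\}=\{u',v'\}$. So the variables $F_d-F_d^*$ are martingale differences, and by Lemma~\ref{lem:count} their sum has variance at most $C\Lambda\ell^6$.

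By Lemma~\ref{lem:true}, $\sum_dF_d^*=F^*$ outside an event of probability $C\Lambda^{-9}$, and both sides are always at most $C\Lambda$. With Lemma~\ref{lem:ideal} we obtain
\[
\E[F/\kappa_\Lambda]=h+O(1),\qquad\E(F/\kappa_\Lambda-h)^2\le C\Lambda\ell^6 .
\]
Truncation does not increase the error and occurs only when the error is at least $h$. It therefore changes the mean by at most $C\Lambda\ell^6/h\le C\ell^7$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:pilot}]
By Lemma~\ref{lem:unrooted} we may assume that the first edge is known. Let $Y^1,Y^2$ be the limiting fractions on one side of it in the two trees. We have $\E(Y^1-Y^2)^2\le C/t$. Given $T_t$ the two fractions are independent beta variables, so~\eqref{eq:beta} gives
\[
\p\left(|Y^1-Y^2|\le y/\sqrt t,\ \delta\le Y^2\le1-\delta\right)\le Cy/\sqrt\delta .
\]
Hence $t(Y^1-Y^2)^2$ is tight in $(0,\infty)$. Growing copies of the trees to size $n^2$ by simulation determines $Y^1,Y^2$ up to $O_P(1/n)$. The inverse squared difference of the simulated fractions is thus a statistic $t_0$ with $t_0/t$ tight in $(0,\infty)$.

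Let $\Lambda$ be the least power of two above $t_0\log t_0$. With probability tending to one, $\Lambda$ is one of the $O(\log\log t)$ powers of two in $[t,t\log^2t]$, and each side of the first edge has at least $t/\log t$ common vertices. Given their parameters, the two sides are standard pairs. Let $\wt t$ be $2$ plus the sum of $\wt h_\Lambda$ over the two sides. Chebyshev's inequality and a union bound over $\Lambda$ finish the proof.
\end{proof}

\subsection{Proofs of the remaining lemmas}\label{sec:remaining}

\begin{proof}[Proof of Lemma~\ref{lem:true}]
Condition on $T^0$ and fix a non-root common vertex $u$. Its weight fraction in $T^i$ is a conditional expectation of a beta variable $Z_u$ with first parameter $h_u-\gamma$ and parameter sum $h+\alpha$. Writing $Z_u$ as a ratio of gamma variables gives $\|Z_u-\E Z_u\|_q\le C_q\sqrt{h_u}/h$ for every $q$. By Jensen's inequality, $|T^i_{u\dn}|/n_i-h_u/h$ satisfies a bound of the same form. Therefore
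\[
\Big\|\sqrt{x_u^i}-\sqrt{\Lambda h_u/h}\Big\|_q\le C_q\sqrt{\Lambda/h}\le C_q\sqrt\ell .
\]
Taking $q$ large, we get $|\sqrt{x_u^1}-\sqrt{x_u^2}|\le\ell$ except with probability $C\Lambda^{-10}$.

If $h_u>j_0$, then $\E Z_u^{-p}=\prod_{j=1}^p(h+\alpha-j)/(h_u-\gamma-j)\le h^p$. An invisible vertex has weight fraction less than $1/(\ell h)$. By the inequalities of Jensen and Markov, this has probability at most $\ell^{-p}=\Lambda^{-10}$. A union bound over $u$ completes the proof, since ancestors of visible vertices are visible.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:count}]
For $w\in T^i$ let $\Sigma^i_q(w)$ be the sum of $\sqrt{x^i_u}$ over the visible children $u$ of $w$ of level $q$. Let $e_q$ be the larger, over the two trees, of the sums $\sum1/j$ over visible sizes $j$ of level $q$. Since $\ell^2n_i/\Lambda\ge1$, we have $e_q\le3/q$ for $q\ge1$, and $e_0\le C\log\ell$. Given the size of the subtree of $w$, \eqref{eq:branch} yields
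\begin{equation}\label{eq:Sigma}
\E\Sigma^i_q(w)\le Ce_q\sqrt{x^i_w},\qquad\sum_q\E\Sigma_q^i(w)^2\le x_w^i+Cx_w^i\sum_qe_q^2\le Cx_w^i\log^2\ell .
\end{equation}

\textbf{Step 1:} \emph{Descendants of a wrongly matched pair.} Consider a close pair $(u,v)$ whose subtrees are independent standard trees of given sizes, and write $x=x_u^1$, $y=x_v^2$. Let $\Psi$ be the expected number of pairs, including $(u,v)$, that can be reached by repeatedly passing to a close pair of children. We claim that
\begin{equation}\label{eq:Psi}
\Psi\le\ell^5\sqrt{xy}.
\end{equation}
By~\eqref{eq:fringe}, the two subtrees contain on average at most $C\ell x$ and $C\ell y$ visible vertices. So $\Psi\le C\ell^2xy$. If one of the two levels is at most a constant $Q\ge1$, this gives $\Psi\le CQ^2\ell^4\sqrt{xy}$.

We now use induction on the sizes. Apply the last bound to pairs of children with a level at most $Q$, and apply~\eqref{eq:Psi} to the other pairs. By independence and~\eqref{eq:Sigma},
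\[
\Psi\le1+C\sqrt{xy}\Big(Q^2\ell^4\sum_{q\ge0}e_q^2+\ell^5\sum_{q>Q}e_q^2\Big)\le\sqrt{xy}\left(\ell+CQ^2\ell^4\log^2\ell+C\ell^5/Q\right).
\]
Here $C$ does not depend on $Q$. Choosing $Q$ large and then $\Lambda$ large proves~\eqref{eq:Psi}.

\textbf{Step 2:} \emph{Summing over common ancestors.} There are at most $h$ admissible pairs of the form $(u,u)$. Every other admissible pair is reached from a close pair of distinct children of a common vertex $w$. By the branching property, \eqref{eq:Psi}, and~\eqref{eq:Sigma}, the expected number of such pairs is at most
\[
\ell^5\,\E\sum_{w\in T^0}\sum_{|q-q'|\le1}\Sigma_q^1(w)\Sigma_{q'}^2(w)\le C\ell^5\log^2\ell\cdot\E\sum_{w\in T^0}(x_w^1+x_w^2).
\]
Finally, $\E[x_w^i\mid T^0]\le C\Lambda h_w/h$, and $\E\sum_wh_w\le Ch\log h$ by~\eqref{eq:fringe}.
\end{proof}

\section{Determining the fraction of missing information}\label{sec:r}

\subsection{The model in continuous time}

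Start from a root of weight $a\ge\alpha$, and let every vertex give birth at a rate equal to its weight. Run the process until time $\tau$, and then run two independent continuations for a further time $\log(1/\rho)$, where $0<\rho<1$. Call this law $\Q_{a,\tau,\rho}$. Let $H$ be the number of common births, and let $N_1,N_2$ be the total numbers of births in the two trees.

The total birth rate depends only on the number of births so far. So, given $(H,N_1,N_2)$, we have a rooted pair with parameters $(a;H,N_1,N_2)$. Let $\NB(b,p)$ be the negative binomial law with masses $(b)_jp^b(1-p)^j/j!$. Then $H\sim\NB(a,e^{-\tau})$, and given $H$ the variables $N_i-H$ are independent with law $\NB(a+H,\rho)$. Define
\begin{gather*}
b:=a+H,\qquad m:=\E b=ae^\tau,\qquad\omega:=(1-\rho)/2,\\
M^0:=\rho\left(a+\tfrac{N_1+N_2}{2}\right)-a,\qquad U:=H-M^0,\qquad M:=\E[H\mid D],\qquad R:=H-M.
\end{gather*}
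Thus $U$ and $R$ are the errors of the two predictions of Section~\ref{sec:results}. We have $\E[U\mid H]=0$, $\E[U^2\mid H]=\omega b$, and $R=U-\E[U\mid D]$. Set
\[
r_a(\tau,\rho):=\frac{\E R^2}{\E U^2}=\frac{\E[UR]}{\omega m}\in[0,1].
\]
The $j$th cumulant of $\NB(b,p)$ is $b\sum_{i\ge1}i^{j-1}(1-p)^i\le C_jb(1-p)p^{-j}$. Hence, if $(1-\rho)e^\tau\ge x>0$, then for every $q$,
\begin{equation}\label{eq:mom}
\|b-m\|_q\le C_q\sqrt a\,e^\tau,\qquad\|\rho(a+N_i)-b\|_q+\|U\|_q+\|R\|_q\le C_{q,x}\sqrt{\omega m}.
\end{equation}
The generating function of $H$ also gives $\E e^{b/(4m)}\le(1-1/(4a))^{-a}\le\sqrt2$.

\begin{theorem}[The fraction of missing information]\label{thm:r}
There is a continuous function $r:[0,1]\to[0,1)$, positive on $[0,1)$ and zero at $1$, such that for every $x>0$,
\begin{equation}\label{eq:rconv}
|r_a(\tau,\rho)-r(\rho)|\le C_xe^{-\eta\tau/4}\qquad\text{whenever }\alpha\le a\le e^{\eta\tau}\text{ and }(1-\rho)e^\tau\ge x.
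\end{equation}
\end{theorem}

We define $\sigma$ by~\eqref{eq:sigma}. It then has the properties stated in Theorem~\ref{thm:upper}.

\subsection{Proof of Theorem~\ref{thm:r}}

\begin{proof}
We omit $\rho$ from the notation while it is fixed.

\textbf{Step 1:} \emph{Revealing the early timestamps gives a recursion.} Let $0<s<\tau$, let $K$ be the number of births by time $s$, and let $a_v$ be the weights at time $s$. Given the tree at time $s$, the pairs that later grow from its vertices are independent, with laws $\Q_{a_v,\tau-s,\rho}$. The observation $D^{[K]}$ consists of this tree and these unlabeled pairs. Hence
\[
\frac{\E\Var(H\mid D^{[K]})}{\omega m}=\frac1{ae^s}\,\E\sum_va_v\,r_{a_v}(\tau-s).
\]
The root contributes at most $e^{-\alpha s}$, since its mean weight is $ae^{\gamma s}$. Other vertices are born at mean rate $ae^u$ at time $u$. Their weight $A_y$ at age $y$ has mean $\alpha e^{\gamma y}$, and its law does not depend on $a$. Therefore
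\begin{equation}\label{eq:rec}
\left|\frac{\E\Var(H\mid D^{[K]})}{\omega m}-\bar r(\tau-s)\right|\le e^{-\alpha s},\qquad\bar r(\tau'):=\int_0^\infty e^{-y}\,\E\left[A_y\,r_{A_y}(\tau')\right]dy.
\end{equation}

\textbf{Step 2:} \emph{The early timestamps are almost useless.} Suppose that $s\le\eta\tau$ and that the conditions in~\eqref{eq:rconv} hold. The negative binomial transition probabilities show that, given $(H,N_1,N_2)$, the variable $K$ is $\mathrm{Bin}(H,p)$ with $p=(e^s-1)/(e^\tau-1)\le e^{s-\tau}$. It is conditionally independent of the trees and their histories.

From $D$ we can sample $K'\sim\mathrm{Bin}(\lfloor M^0\rfloor_+,p)$ and then form $\wt D^{[K']}$. The two binomial variables can be coupled to differ with probability at most $p\,\E(|U|+1)\le Ce^{-\tau/4}$. Markov's inequality gives $\p(K>e^{3\eta\tau})\le e^{-\eta\tau}$. Since $H$ dominates $\NB(1/2,e^{-\tau})$, we also have $\p(H<e^{\tau/2})\le Ce^{-\tau/4}$. Lemma~\ref{lem:sim} now bounds the total variation distance between $(H,D^{[K]})$ and $(H,\wt D^{[K']})$ by $C\theta$, where $\theta:=e^{-\eta\tau}$. Both contain $(H,D)$ with the same law. So we may couple them to share $(H,D)$ and to differ with probability at most $C\theta$.

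Let $\bar U=U/\sqrt{\omega m}$ and $g(D^{[K]})=\E[\bar U\mid D^{[K]}]$, and let $g_0$ be $g$ truncated at $\pm\theta^{-1/4}$. By~\eqref{eq:mom} with $q=4$, $\|g-g_0\|_2\le C_x\theta^{1/4}$. Since $g_0(\wt D^{[K']})$ is a randomized function of $D$,
\[
\|\bar U-g\|_2\le\sqrt{r_a(\tau)}\le\big\|\bar U-g_0(\wt D^{[K']})\big\|_2\le\|\bar U-g\|_2+C_x\theta^{1/4}.
\]
The square of $\|\bar U-g\|_2$ is the fraction in~\eqref{eq:rec}. Thus
\begin{equation}\label{eq:rec2}
|r_a(\tau)-\bar r(\tau-s)|\le C_xe^{-\eta\tau/4}\qquad\text{for }\eta\tau/2\le s\le\eta\tau.
\end{equation}

\textbf{Step 3:} \emph{Convergence.} Let $\tau$ be large and $\tau'\in[\tau,\tau+1]$. By~\eqref{eq:rec2}, both $r_a(\tau)$ and $r_\alpha(\tau')$ are within $C_xe^{-\eta\tau/4}$ of $\bar r(\tau-\eta\tau/2)$. Summing a geometric series shows that $r(\rho):=\lim_{\tau\to\infty}r_\alpha(\tau,\rho)$ exists and satisfies~\eqref{eq:rconv}.

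\textbf{Step 4:} \emph{Positivity and continuity.} Conditioning reduces the expected variance, so~\eqref{eq:rec} with $s=\tau-1\to\infty$ gives $r(\rho)\ge\bar r(1)$. This is positive, because two single edges can arise with $H=0$ and with $H=1$.

For fixed $\tau$, write $\E R^2=\sum_d\Var(H\mid D=d)\p(D=d)$. The terms are continuous in $\rho$. They are dominated by the continuous functions $\E[H^2\one_{D=d}]$, whose sum is finite and does not depend on $\rho$. So $r_\alpha(\tau,\cdot)$ is continuous, and by~\eqref{eq:rconv} so is $r$ on $(0,1)$. Decreasing $\rho$ amounts to growing the observed trees further, so $(1-\rho)r(\rho)$ is nonincreasing. Hence $r$ has a positive limit at $0$, which we call $r(0)$.

For $\rho\ge1/2$, predicting $H$ by $\min\{N_1,N_2\}$ gives
\[
\E R^2\le\E[(N_1-H)(N_2-H)]\le Cm^2(1-\rho)^2.
\]
If $(1-\rho)e^\tau=x$, it follows that $r_\alpha(\tau,\rho)\le Cx$. Letting $\rho\to1$ in~\eqref{eq:rconv} gives $\limsup_{\rho\to1}r(\rho)\le Cx$ for every $x$. So $r$ extends continuously with $r(1)=0$.

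\textbf{Step 5:} \emph{The limit is less than one.} Let $\rho\le\rho_0<1$, $a=\alpha$, and $\tau$ large. Constants in this step may depend on $\rho_0$. Consider the statistic
\[
G:=(\wt h_{4m}-M^0)\one_\cE=(\wt h_{4m}-H)\one_\cE+U\one_\cE,\qquad\cE:=\{m\le M^0\le2m\}.
\]
By~\eqref{eq:mom}, the probability that $|U|>m/5$ decays faster than any power of $m$. So this event contributes $O(1)$ to the expectations below. Outside it, $\cE$ implies $H\in[m/2,4m]$ and is implied by $H\in[6m/5,9m/5]$. Applying Theorem~\ref{thm:pilot} conditionally on $(H,N_1,N_2)$ gives $\E G^2\le Cm^{1+\eps}$ and
\[
\E[GU]\ge\E\left[\omega b\,\one\{6m/5\le H\le9m/5\}\right]-Cm^{1/2+\eps}\ge cm.
\]
The last inequality holds because $H/m$ converges to a gamma law. On the other hand, $G$ is a function of $D$, so
\[
\E[GU]=\E[G(U-R)]\le\|G\|_2\sqrt{(1-r_\alpha(\tau))\omega m}.
\]
Hence $1-r_\alpha(\tau,\rho)\ge ce^{-\eps\tau}$, and~\eqref{eq:rconv} gives $1-r(\rho)\ge ce^{-\eps\tau}-Ce^{-\eta\tau/4}$. Since $\eps<\eta/4$, a single large $\tau$ gives a positive lower bound valid for all $\rho\le\rho_0$.
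\end{proof}

\section{Estimating $\ts$ with the optimal variance}\label{sec:upper}

In the last two sections the limit of $t/n$ is denoted by $\rho_\infty$. We write $\bar x:=x-2\gamma$, so that a tree on $x$ vertices has total weight $\bar x$.

Given an initial estimate $\lambda<n$, define $k$, $\tau$, and $\rho$ by
\[
k:=\lfloor\lambda^\eta\rfloor,\qquad e^\tau:=\bar\lambda/\bar k,\qquad\rho:=\bar\lambda/\bar n .
\]
The observation $\cO_k$ consists of $T_k$ and, for each $v\in T_k$, the unlabeled rooted pair $D_v$ that later grows from $v$. We call these pairs \emph{blocks}. Let $a_v$ be the weight of $v$ in $T_k$, and let $M_v$ be the posterior mean under $\Q_{a_v,\tau,\rho}$, evaluated at $D_v$. Define
\begin{equation}\label{eq:est}
\mathsf M:=k+\sum_vM_v,\qquad\wh t_\lambda:=\lambda+\frac{\mathsf M-\lambda}{1-r(\rho)}.
\end{equation}

Call $T_k$ \emph{balanced} if $\max_va_v\le k^{2/3}$. In conditional expectation, the step from $T_j$ multiplies the sum of squared weights by $1+2\gamma/\bar j$ and adds at most one. So $\E\sum_va_v^2\le Ck\log k$, and $T_k$ is balanced with probability tending to one.

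\begin{lemma}\label{lem:clt}
Suppose that $t/n\to\rho_\infty$, that $1-t/n\ge ct^{-\eps}$, and that $\lambda$ is deterministic with $|\lambda-t|\le Ct^{1/2+\eps}$. Conditionally on any sequence of balanced trees $T_k$, we have $(\wh t_\lambda-t)/\sqrt t\Rightarrow\cN(0,\sigma(\rho_\infty)^2)$.
\end{lemma}

\begin{lemma}\label{lem:compute}
Let both trees of $D$ have at most $N$ vertices, and put $z:=(1-e^{-\tau})\rho^2/(1-\rho)^2$. For $a\le N$, the posterior mean $M$ under $\Q_{a,\tau,\rho}$ can be computed to within $CN^{-3}$, with probability at least $1-1/N$, in time polynomial in $N+|\log z|$.
\end{lemma}

\subsection{Putting everything together: proof of Theorem~\ref{thm:upper}}\label{sec:together}

\begin{proof}
The estimator has four steps. If a step is undefined or exceeds a suitable polynomial time limit, it outputs $n$. This will have vanishing probability.
\begin{enumerate}
\item Add $\lceil n^{1-\eps}\rceil$ vertices to each tree by simulation, and call the new size $n$. This preserves $\rho_\infty$ and ensures that $1-t/n\ge ct^{-\eps}$.
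\item Compute $\wt t$ from Corollary~\ref{cor:pilot}. Draw $\xi$ uniformly from $[0,1]$ and put $\lambda:=\lfloor\wt t^{\,1/2-\eps}+\xi\rfloor^{1/(1/2-\eps)}$.
\item Generate $\wt\cO_k$ by Lemma~\ref{lem:unrooted}, using fresh randomness.
\item Output~\eqref{eq:est}, evaluated at $\wt\cO_k$. Compute posterior means by Lemma~\ref{lem:compute} with $N=n^3$. Replace $r(\rho)$ by the average of $R^2/\E U^2$ over $n$ independent samples from $\Q_{\alpha,\log\lambda,\rho}$.
\end{enumerate}
First let $S=S_2$. By Corollary~\ref{cor:pilot}, $\wt t^{\,1/2-\eps}-t^{1/2-\eps}\to0$ in probability. So with probability tending to one, $\lambda$ is unchanged if $\wt t$ is replaced by $t$. After this replacement $\lambda$ is independent of the data, and it takes at most two values, both within $Ct^{1/2+\eps}$ of $t$. We may therefore treat $\lambda$ as deterministic. Lemmas~\ref{lem:unrooted} and~\ref{lem:clt} give the required limit law when~\eqref{eq:est} is evaluated exactly.

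The samples in step 4 have expected size $O(n)$, so with probability tending to one all have size at most $n^3$. By~\eqref{eq:mom} and~\eqref{eq:rconv}, they estimate $r(\rho)$ with error $O_P(t^{-\eta/4})$. We have $\max r<1$ and $|\mathsf M-\lambda|\le|\wh t_\lambda-\lambda|=O_P(t^{1/2+\eps})$. So the approximations in step 4 change the output by $o_P(\sqrt t)$.

A general seed is obtained by conditioning on the event $\cE=\{T_{|S|}\cong S\}$, which has fixed positive probability. Events of vanishing probability remain so, and only the limit law of $\wh t_\lambda$ needs an argument. Let $f(T_j)$ be the conditional probability of $\cE$ given the shape of $T_j$. The shapes form a Markov chain, so $f(T_j)$, $j\ge|S|$, is a reverse martingale and converges in $L^1$. Given the shape of $T_t$, the unlabeled pair is independent of $\cE$. Thus, uniformly over functions $g$ with $|g|\le1$,
\[
\E[g(\wt\cO_k)\one_\cE]=\E[g(\wt\cO_k)f(T_t)]=\E[g(\wt\cO_k)f(T_n^1)]+o(1)=\E[g(\cO_k)f(T_k)]+o(1).
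\]
In the last step we first applied Lemma~\ref{lem:unrooted} and then replaced $f(T_n^1)$ by $f(T_k)$. Since Lemma~\ref{lem:clt} holds conditionally on $T_k$, the limit law is unchanged.
\end{proof}

\subsection{Proof of the central limit theorem}

\begin{proof}[Proof of Lemma~\ref{lem:clt}]
Fix $T_k$. Let $\Q$ be the product of the laws $\Q_{a_v,\tau,\rho}$, and let $\Q'$ be the same product with $\rho':=\bar t/\bar n$ in place of $\rho$. Write $\E$ and $\E'$ for their expectations. We use the notation of Section~\ref{sec:r} with a subscript $v$, always defining $U_v,M_v,R_v,\omega$ with $\rho$. Conditioning either product on
\[
\cE_{t'}:=\Big\{\sum_vH_v=t'-k,\ \ \sum_vN_{1,v}=\sum_vN_{2,v}=n-k\Big\}
\]
gives exactly the original model with correlation time $t'$, given $T_k$.

Put $r=r(\rho)$, $r_\infty=r(\rho_\infty)$, and $\theta_v:=a_v/\bar k=m_v/\bar\lambda$. Then $\sum_v\theta_v=1$ and $\theta_v\le Ct^{-\eta/3}$. By~\eqref{eq:rconv}, $r_v:=r_{a_v}(\tau,\rho)=r+O(t^{-\eta/5})$. Define
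\[
X_v:=\frac{rU_v-R_v}{(1-r)\sqrt{\omega\bar\lambda}},\qquad Y_v^0:=\frac{b_v-m_v}{e^\tau\sqrt{\bar k}},\qquad Y_v^i:=\frac{\rho'(a_v+N_{i,v})-b_v}{\sqrt{(1-\rho')\bar\lambda}}\quad(i=1,2).
\]
Let $Y_v=(Y_v^0,Y_v^1,Y_v^2)$. Sums over a set $I$ of blocks are written $X_I,Y_I$, and sums over all blocks $X,Y$. On $\cE_t$ we have $\sum_vU_v=t-\lambda$ and $\sum_vR_v=t-\mathsf M$, so that
\[
\wh t_\lambda-t=\sqrt{\omega\bar\lambda}\;X .
\]
Moreover $\cE_t=\{Y=y_*\}$, where $y_*=((t-\lambda)/(e^\tau\sqrt{\bar k}),0,0)\to0$. We must show that $X\Rightarrow\cN(0,s^2)$ under $\Q'(\cdot\mid\cE_t)$, where $s^2:=r_\infty/(1-r_\infty)$.

\textbf{Step 1:} \emph{Changing the measure in one block.} We drop the subscript $v$ on $b,m,U$. Put $\zeta:=1-\rho/\rho'=(t-\lambda)/\bar t$ and $\delta:=\zeta^2/(1-\rho)$. We have $1-\rho\sim1-\rho'$, $\delta\le Ct^{-1+3\eps}$, and $\delta m\to0$ uniformly over blocks. The likelihood ratio of $\Q'$ to $\Q$ in the block is
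\[
L=\prod_{i=1,2}\left(\frac{\rho'}{\rho}\right)^{b}\left(\frac{1-\rho'}{1-\rho}\right)^{N_i-H}.
\]
Summing the negative binomial series gives $\E[L^2\mid H]=(1-\delta)^{-2b}$ and $\E[LU\mid H]=\zeta b$. Consequently
\[
\E\left[(L-1-\zeta U/\omega)^2\,\middle|\,H\right]=(1-\delta)^{-2b}-1-2b\delta\le C(b\delta)^2e^{Cb\delta}.
\]
Using the exponential moment of $b$, we obtain
\begin{equation}\label{eq:L}
\|L-1-\zeta U/\omega\|_2\le C\delta m,\qquad\|L-1\|_2\le C\sqrt{\delta m}=o(1).
\end{equation}

\textbf{Step 2:} \emph{Moments under $\Q'$.} By~\eqref{eq:mom}, \eqref{eq:L}, and Cauchy--Schwarz, all $L^q$ norms of $X_v$ and $Y_v$ under $\Q'$ are $O(\sqrt{\theta_v})$. The vector $Y_v$ is centered, with covariance matrix $\theta_v\,\mathrm{diag}(1-e^{-\tau},1,1)$. Under $\Q$ we have $\E X_v=0$ and
\begin{gather*}
\E[(rU-R_v)U]=(r-r_v)\omega m,\qquad\E[(rU-R_v)(b-m)]=-r_v\omega m,\\
\E(rU-R_v)^2=(r^2-2rr_v+r_v)\omega m.
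\end{gather*}
The first identity and~\eqref{eq:L} give
\[
|\E'X_v|\le C\theta_v\left(|\zeta|\sqrt{t/\omega}\;t^{-\eta/5}+\delta\sqrt{tm}\right)\le C\theta_v\left(t^{2\eps-\eta/5}+t^{3\eps-\eta/6}\right)=o(\theta_v).
\]
The other two identities and $\|L-1\|_2=o(1)$ give $\E'[X_vY_v^0]=o(\theta_v)$ and $\E'X_v^2=\theta_v(s^2+o(1))$. Finally,
\[
\frac{Y_v^1+Y_v^2}2=-\frac{U-\zeta b}{(1-\zeta)\sqrt{(1-\rho')\bar\lambda}},\qquad\|\zeta b\|_q=o(\sqrt{\omega m}).
\]
By symmetry between the trees and the first identity, $\E'[X_vY_v^i]=o(\theta_v)$ for $i=1,2$. All these estimates are uniform in $v$. If $\sum_{v\in I}\theta_v\to\beta>0$, Lyapunov's theorem therefore gives
\begin{equation}\label{eq:joint}
(X_I,Y_I)\Longrightarrow\cN\left(0,\beta\,\mathrm{diag}(s^2,1,1,1)\right)\quad\text{under }\Q'.
\end{equation}

\textbf{Step 3:} \emph{Conditioning on the sizes.} By Stirling's formula, $\NB(b,p)$ satisfies the local central limit theorem whenever $b(1-p)\to\infty$. Apply this to $\sum_{v\in I}H_v$, and then conditionally to the two sums $\sum_{v\in I}(N_{i,v}-H_v)$. With $g_\beta$ the density of $\cN(0,\beta\,\mathrm{Id}_3)$, we get
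\begin{equation}\label{eq:llt}
\Q'(Y_I=y)=V\left(g_\beta(y)+o(1)\right),\qquad V:=\big(e^\tau\sqrt{\bar k}\,(1-\rho')\bar\lambda\big)^{-1},
\end{equation}
uniformly over bounded sets of points $y$ of the lattice in which $Y_I$ takes values.

Let $\beta<1$. Under $\Q'(\cdot\mid\cE_t)$, the blocks in $I$ have density
\[
\frac{\Q'(Y_{I^c}=y_*-y)|_{y=Y_I}}{\Q'(Y=y_*)}=\frac{g_{1-\beta}(Y_I)}{g_1(0)}+o_P(1)
\]
with respect to $\Q'$. The weak limit of this density has mean one, so the densities are uniformly integrable. In particular,
\begin{equation}\label{eq:contig}
\text{the law of the blocks in $I$ under $\Q'(\cdot\mid\cE_t)$ is contiguous to their law under $\Q'$.}
\end{equation}
By~\eqref{eq:joint}, the limiting density is independent of the limit of $X_I$. So $X_I\Rightarrow\cN(0,\beta s^2)$ also after conditioning. The same argument gives $X_{I^c}\Rightarrow\cN(0,(1-\beta)s^2)$. Every $\beta\in(0,1)$ can be realized because $\max_v\theta_v\to0$. Letting $\beta\uparrow1$ shows that $X\Rightarrow\cN(0,s^2)$.
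\end{proof}

\subsection{Computing the posterior mean}

\begin{proof}[Proof of Lemma~\ref{lem:compute}]
Multiply~\eqref{eq:hist} by the negative binomial probabilities of $(H,N_1,N_2)=(h,n_1,n_2)$. Up to factors depending only on the data, the result is $z^h/(W(B)\,h!\,(n_1-h)!\,(n_2-h)!)$. Next multiply by the numbers of histories of $B$ and of the two remaining forests. This shows that the posterior probability of the common part $\chi$ is proportional to
\[
\frac{z^h}{W(B)}\prod_{u\in B,\ u\ne\text{root}}\frac{|T^1_{u\dn}|\,|T^2_{\chi(u)\dn}|}{|B_{u\dn}|}.
\]
Let $\cZ(z)$ be the sum of these weights over $\chi$. Then $M=z\cZ'(z)/\cZ(z)$.

For $u\in T^1$ and $v\in T^2$ of equal depth, define recursively
\[
\cZ_{uv}(x):=\sum_{j\ge0}\frac1{\prod_{0\le i<j}(a_u^0+\gamma i)}\ \sum_{\mathcal M}\ \prod_{(u',v')\in\mathcal M}\left(|T^1_{u'\dn}|\,|T^2_{v'\dn}|\int_0^x\cZ_{u'v'}(y)\,dy\right),
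\]
where $\mathcal M$ runs over matchings of size $j$ between the children of $u$ and those of $v$. Integration supplies the factor $x/|B_{u'\dn}|$, so $\cZ$ is the polynomial attached to the two roots. Each $\cZ_{uv}$ has degree at most $N$ and constant term $1$, and its coefficient of $x^h$ lies in $[0,(2N^4)^h]$.

Take a geometric grid of ratio $\exp(N^{-11})$ that contains $z$ and runs from below $\min\{z,N^{-15}\}$ to $2z$. On each cell, and below the first grid point, $\log\cZ_{uv}$ varies by $O(N^{-10})$. So Riemann sums approximate the integrals with this relative error.

The sum over matchings of size $j$ in a $d\times d'$ matrix reduces to a permanent. Append $d-j$ columns of ones and $d'-j$ rows of ones, with zeros in the new corner, and divide the permanent by $(d-j)!\,(d'-j)!$. By~\cite{JSV}, the permanent of a nonnegative matrix can be approximated with relative error $\delta$ and failure probability $\delta'$, in time polynomial in the input length, $1/\delta$, and $\log(1/\delta')$. We use $\delta=N^{-10}$ and a sufficiently small inverse polynomial $\delta'$, and round all numbers to relative accuracy $\delta$.

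Work upward from the leaves. Each child of $u$ occurs at most once in each product. By induction, the error in $\log\cZ_{uv}$ is $O(N^{-10}|T^1_{u\dn}|)$, so we obtain $\log\cZ$ on the grid to within $O(N^{-9})$. The second derivative of $y\mapsto\log\cZ(e^y)$ is a variance and is at most $N^2$. A difference quotient with step $N^{-5}$ therefore gives $M$ to within $O(N^{-3})$.
\end{proof}

\section{Proving that the variance is optimal}\label{sec:lower}

We prove the lower bound in the easier problem in which $\cO_k$ is observed, with $\lambda=t$ and $k=\lfloor t^\eta\rfloor$. Let $P_u$ be the law of $\cO_k$ when the correlation time is $t_u:=t+\lfloor u\sqrt t\rfloor$.

\begin{lemma}[Local asymptotic normality]\label{lem:lan}
Let $\rho_\infty<1$, $\sigma=\sigma(\rho_\infty)$, and $\Delta:=(\wh t_\lambda-t)/\sqrt t$. For every seed and every $u$, under $P_0$ we have $\Delta\Rightarrow\cN(0,\sigma^2)$ and
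\[
\log\frac{dP_u}{dP_0}=\frac{u\Delta}{\sigma^2}-\frac{u^2}{2\sigma^2}+o_P(1).
\]
\end{lemma}

\begin{proof}
The law of $T_k$ does not depend on $u$, and for any seed $T_k$ is balanced with probability tending to one. So we may condition on a balanced $T_k$. The limit of $\Delta$ is then given by Lemma~\ref{lem:clt}. We keep the notation of its proof, where now $\Q'=\Q$. Let $p$ be the conditional mass function of $k+\sum_vH_v$ given the blocks, under $\Q$. By Bayes' formula,
\begin{equation}\label{eq:bayes}
\frac{dP_u}{dP_0}=\frac{p(t_u)}{p(t)}\cdot\frac{\Q(\cE_t)}{\Q(\cE_{t_u})}.
\end{equation}
On $\cE_{t_u}$ we have $Y=(0,-u/\sqrt{2\omega},-u/\sqrt{2\omega})+o(1)$. By~\eqref{eq:llt}, the second factor is $\exp(u^2/(2\omega))+o(1)$. To analyze $p$, divide the blocks into two sets $I_1,I_2$ whose weight fractions tend to $1/2$. By~\eqref{eq:contig}, any statement in probability about one of these sets can be proved under $\Q$.

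\textbf{Step 1:} \emph{The posterior is asymptotically Gaussian.} Let $I\in\{I_1,I_2\}$. Under $\Q$, the sum $\sum_{v\in I}\Var(H_v\mid D_v)$ has mean $(\omega r/2+o(1))t$. Its variance is at most $\sum_v\E R_v^4\le Ct^2\max_v\theta_v=o(t^2)$. Similarly, $\sum_{v\in I}\E[|R_v|^3\mid D_v]$ has mean $o(t^{3/2})$. The $H_v$ are independent given the blocks. So, by the Berry--Esseen theorem, the Kolmogorov distance between $p$ and $\cN(\mathsf M,\omega rt)$ tends to zero in $P_0$-probability.

\textbf{Step 2:} \emph{The posterior is smooth.} Let $p_I$ be the conditional mass function of $\sum_{v\in I}H_v$ given the blocks, and write $\nabla p(j)=p(j+1)-p(j)$. We claim that $\E\|\nabla p_I\|_1\le Ct^{-1/2}$ under $\Q$.

Fix $\rho_0\in(\rho_\infty,1)$. In addition to the blocks in $I$, reveal their timestamped forest at time $\tau-1$. For each vertex of this forest, also reveal the unlabeled pair that has grown from it by time $\tau+\log(1/\rho_0)$. Growth after that time gives no further information about the $H_v$. Given everything revealed, $\sum_{v\in I}H_v$ is therefore a constant plus a sum of independent variables, one for each vertex of the forest.

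By~\eqref{eq:mom} with large $q$, at least $ct$ vertices are born in these blocks by time $\tau-1$, except with probability $O(1/t)$. Their total weight is at most their number, so at least half of them have weight at most $2$. For each such vertex, independently and with probability at least $c$, the revealed pair consists of two single edges. Its variable is then Bernoulli, with parameter bounded away from $0$ and $1$. Thus, except with probability $O(1/t)$, there are at least $ct$ such Bernoulli summands. Their sum is unimodal with largest mass at most $Ct^{-1/2}$, so its mass function has $\|\nabla\cdot\|_1\le Ct^{-1/2}$. This norm is convex and does not increase under convolution, which proves the claim.

Up to a shift, $p=p_{I_1}*p_{I_2}$. Since $\|p_{I_2}\|_\infty\le\|\nabla p_{I_2}\|_1$, we conclude that under $P_0$,
\[
\|\nabla p\|_\infty\le\|\nabla p_{I_1}\|_1\|\nabla p_{I_2}\|_1=O_P(1/t).
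\]

\textbf{Step 3:} \emph{Conclusion.} By Step 2, $\sqrt t\,p(j)$ is within $\delta\cdot O_P(1)$ of its average over a window of length $\delta\sqrt t$ around $j$. Step 1 determines this average up to $o_P(1)$. Letting $\delta\to0$, we get, uniformly in $j$,
\[
\sqrt t\,p(j)=\frac1{\sqrt{2\pi\omega r}}\exp\left(-\frac{(j-\mathsf M)^2}{2\omega rt}\right)+o_P(1).
\]
The variable $(\mathsf M-t)/\sqrt t=(1-r)\Delta$ is tight. So~\eqref{eq:bayes} gives
\[
\log\frac{dP_u}{dP_0}=\frac{u(1-r)\Delta}{\omega r}-\frac{u^2}{2\omega r}+\frac{u^2}{2\omega}+o_P(1).
\]
Finally, $(1-r)/(\omega r)\to\sigma^{-2}$ by~\eqref{eq:sigma}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Theorem~\ref{thm:upper} applies along every sequence of correlation times in the window. This gives the upper bound on the risk. If $\rho_\infty=1$, the lower bound $\cL(0)$ is trivial.

If $\rho_\infty<1$, we use the H\'ajek--Le Cam local asymptotic minimax theorem~\cite[Theorem~3.11.5]{vdVW}. For experiments satisfying the conclusion of Lemma~\ref{lem:lan}, it states that every sequence of estimators $\wt u$ satisfies
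\[
\sup_{F\subset\mathbb R\text{ finite}}\ \liminf\ \max_{u\in F}\ \E_{P_u}\cL(|\wt u-u|)\ge\E\,\cL(\sigma|Z|).
\]
Independent randomization does not change likelihood ratios, so it is allowed. The unlabeled pair is a function of $\cO_k$, so we may take $\wt u=(\wt t-t)/\sqrt t$. The rounding in $t_u$ is negligible because $\cL$ is uniformly continuous. This proves the lower bound.

Lemma~\ref{lem:lan} also gives $\TV(P_0,P_u)=\E_{P_0}(1-dP_u/dP_0)_+\to2\Phi(|u|/(2\sigma))-1$. This bounds the distance between the unlabeled laws from above. By Theorem~\ref{thm:upper}, the test that compares $\wh t$ with $t+u\sqrt t/2$ attains the bound.
\end{proof}

\end{document}
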